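\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title[A Uniform Bijection for Linial Arrangements]{A Uniform Bijection for the Regions\\ of Extended Linial Arrangements\\ and a Problem of Athanasiadis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible root system we give an explicit bijection between the regions of the extended Linial arrangements and certain pairs of words, and a similar bijection for the bounded regions. The construction does not use the classification and covers all arrangements in the ``Riemann hypothesis'' of Postnikov and Stanley. It answers a question of Athanasiadis. The proof rests on a characterization of the finite subarrangements of an affine Weyl arrangement in which every region contains just one locally minimal alcove. This extends Bernardi's theory of transitive deformations from the braid arrangement to all root systems. It also yields the characteristic polynomials of these arrangements and, under a closure condition which the Linial arrangements satisfy, a parametrization of their faces.
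\end{abstract}

\maketitle

\section{Introduction}

A finite set $\A$ of affine hyperplanes in a real vector space cuts the space into convex \textit{regions}. By Zaslavsky's theorem \cite{Za} their number is $|\chi(\A,-1)|$, where $\chi(\A,q)$ is the characteristic polynomial. This often produces a simple formula without explaining what its terms have to do with the regions.

A well known instance is the following. Let $\Phi$ be an irreducible root system, viewed as a set of linear forms on a Euclidean space $V$, and let $0\le a\le b$ be integers. The arrangement $\A^{[-a+1,b]}(\Phi)$ has hyperplanes
\[ \alpha(x)=k \quad \textrm{for} \quad \alpha\in\Phi^+ \quad \textrm{and} \quad k=-a+1,\ldots,b. \]
It is an \textit{extended Shi arrangement} if $a=b$, an \textit{extended Linial arrangement} if $a=0$, and the \textit{Linial arrangement} if $a=0$ and $b=1$. Postnikov and Stanley \cite{PS} conjectured that all roots of its characteristic polynomial have the same real part, and proved this in type $A$. Athanasiadis \cite{Ath} settled the other classical types, and Yoshinaga \cite{Yo1,Yo2} and Tamura \cite{Ta} the exceptional ones. As a byproduct Athanasiadis found that the Linial arrangement has
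\begin{equation}
2\sum_k \binom{n-1}{k}(k+1)^n,\qquad 4\sum_k\binom{n-2}{k}(k+1)^n,\qquad \sum_k\binom{n}{k}(k+1)^n
\label{ath}
\end{equation}
regions in types $B_n$ or $C_n$, $D_n$ and $BC_n$, respectively. He asked for combinatorial interpretations of these numbers, and noted that a bijective count was missing even in type $A$ \cite[\S 6]{Ath}.

\smallskip
For the Shi arrangements, bijections valid in all types have long been available \cite{Sh,CP,Th}. For the Linial arrangements progress has been made one type at a time. Bernardi \cite{Be1} solved the problem in type $A$, where he encoded by trees the regions of all \textit{transitive} deformations of the braid arrangement. His method was adapted to Catalan deformations of other classical types in \cite{DM}, and a bijection for the Linial arrangement of type $C$ is due to Cao (see \cite[\S 1]{Oh}). Recently Oh \cite{Oh} characterized the sign vectors of the regions of the Linial arrangement in all types by forbidden relations. We know of no earlier bijective count of these regions in types $B$ and $D$ or in an exceptional type. Here we treat all $\Phi$, $a$ and $b$ by one construction.

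\vspace{0.1 in}
\textit{The main result}. Throughout, $\Phi$ is crystallographic of rank $\ell\ge2$, and the non-reduced system $BC_\ell$ is allowed. We use the simple roots $\alpha_1,\ldots,\alpha_\ell$ as coordinates, so that $V=\R^\ell$ and the coweight lattice is $\Z^\ell$. Let $\theta=c_1\alpha_1+\cdots+c_\ell\alpha_\ell$ be the highest root, $c_0=1$ and $h=c_0+\cdots+c_\ell$. For $r=(r_0,\ldots,r_\ell)\in\Z^{\ell+1}$ we write
\[ |r|=c_0r_0+c_1r_1+\cdots+c_\ell r_\ell . \]
The \textit{affine Weyl arrangement} $\HH$ consists of the hyperplanes $\alpha(x)=k$ for $\alpha\in\Phi$ and $k\in\Z$. Its regions are called \textit{alcoves}. The fundamental alcove $A$ has vertices $v_0=0$ and $v_i=e_i/c_i$ for $1\le i\le\ell$, where $e_i$ is the $i$th coordinate vector. Any alcove $C$ equals $wA$ for a unique element $w$ of the group generated by the reflections in $\HH$, and we set $v_i(C)=wv_i$. For $y\in V$, let $C(y)$ be the alcove which contains $y+(t,\ldots,t)$ for all small $t>0$.

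Let $m=b-a+1$ and $\varepsilon=\pm1$. Denote by $\W_\varepsilon$ the set of pairs of words
\[ r\in\{a,\ldots,b\}^{\ell+1},\qquad z\in\{0,\ldots,p-1\}^\ell, \]
where $p=(|r|+\varepsilon)/m$ is required to be a positive integer. To such a pair we attach the point
\begin{equation}
x_\varepsilon(r,z)=\sum_{i=0}^{\ell}c_i\left(r_i+\frac{\varepsilon}{h}\right)v_i\big(C(z/p)\big)-mz .
\label{pt}
\end{equation}

\begin{theorem}
\label{main}
The map which sends $(r,z)$ to the region of $\A^{[-a+1,b]}(\Phi)$ containing $x_\varepsilon(r,z)$ is a bijection from $\W_1$ onto the set of all regions, and from $\W_{-1}$ onto the set of bounded regions.
\end{theorem}

\noindent
\textit{Note}. In particular the number of regions is $\sum_r p^\ell$, which for the Linial arrangement gives the sums (\ref{ath}); see Corollary \ref{lin}. For reduced $\Phi$ this number can also be derived from \cite{Yo1} and \cite{LP}. The new content of the theorem is the bijection.

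\smallskip
Theorem \ref{main} is deduced from a statement about arbitrary finite subsets $\A$ of $\HH$. Call an alcove \textit{minimal} if each of its walls which separates it from $A$ belongs to $\A$. The hyperplanes of $\HH$ through a flat $Z$ of codimension two divide $V$ into sectors, and two of them bound the sector containing $A$. Call $\A$ \textit{transitive} if, for every $Z$ such that neither of these two belongs to $\A$, no hyperplane through $Z$ belongs to $\A$. In type $A$ this is Bernardi's condition.

\begin{theorem}
\label{gate}
Every region of a finite arrangement $\A\subseteq\HH$ contains a minimal alcove. This alcove is unique in every region if and only if $\A$ is transitive.
\end{theorem}

For the Shi arrangement the uniqueness is a theorem of Shi \cite{Sh}, extended to the Shi arrangements of all Coxeter groups in \cite{DFHM}. The idea of representing a region by a locally extremal region of a finer arrangement is also the basis of \cite{Be1}, where the finer arrangement is a Catalan arrangement. The advantage of alcoves is that they are simplices. Minimality then consists of $\ell+1$ separate conditions, one for each wall, and Theorem \ref{main} comes from dividing the constant terms of the walls by $m$.

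\vspace{0.1 in}
Section 2 sets up coordinates for alcoves. In Section 3 we prove Theorem \ref{gate} and count the regions of all transitive arrangements. Section 4 treats their characteristic polynomials and faces. Theorem \ref{main} is proved in Section 5, and Section 6 contains some remarks.

\section{Background}

We use standard facts on affine root systems, for which see \cite{Ma} and \cite[Ch.\ 4]{Hu}. An \textit{affine root} is a function $\beta+j$ on $V$ with $\beta\in\Phi$ and $j\in\Z$, where $j$ must be odd if $\beta/2\in\Phi$. The last condition only concerns $BC_\ell$. It ensures that each hyperplane of $\HH$ is the zero set $H_\phi$ of exactly two affine roots $\pm\phi$. Inner products of affine roots are those of their linear parts. The affine roots which vanish on a flat $Z$ of $\HH$ form a finite reduced crystallographic root system $\Psi_Z$, whose rank is the codimension of $Z$.

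The \textit{wall roots} of $A$ are $1-\theta,\alpha_1,\ldots,\alpha_\ell$. Those of $C=wA$ are their compositions with $w^{-1}$, which we write as
\[ \psi_i=\beta_i+d_i \quad \textrm{for} \quad 0\le i\le\ell , \]
suppressing $C$ from the notation. Every affine root which is positive on $C$ is a nonnegative integer combination of the $\psi_i$. The roots $\beta_1,\ldots,\beta_\ell$ form a simple system, and
\begin{equation}
\sum_{i=0}^\ell c_i\psi_i=1,\qquad \psi_i(v_k(C))=\delta_{ik}/c_i .
\label{bary}
\end{equation}

\vspace{0.1 in}
\noindent
\textit{Notation.} We set $\nu(\beta)=0$ if $\beta\in\Phi^+$ and $\nu(\beta)=1$ otherwise. Thus $\beta+j$ is positive on $A$ if and only if $j\ge\nu(\beta)$. The open cube $(0,1)^\ell$ is denoted by $\Pi$.

\vspace{0.1 in}
A \textit{frame} is a pair $(C,j)$, where $C$ is an alcove contained in $\Pi$ and $j\in\Z^{\ell+1}$. Its \textit{level} is $|j|$ and its \textit{members} are the functions $\beta_i+j_i$ for $0\le i\le\ell$. The members of a frame of odd level are affine roots. Indeed, in type $BC_\ell$ the only $\beta_i$ which is twice a root is $\beta_0$, and $c_1=\cdots=c_\ell=2$. A frame is \textit{positive} if $j_i\ge\nu(\beta_i)$ for all $i$.

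Fix an alcove $C$ and an integer $p$. Since $\beta_1,\ldots,\beta_\ell$ is a basis of the root lattice and $c_0=1$, the formula
\begin{equation}
u_i=\beta_i(z)+pd_i \quad \textrm{for} \quad 0\le i\le\ell
\label{zu}
\end{equation}
defines a bijection from $\Z^\ell$ to the set of $u\in\Z^{\ell+1}$ with $|u|=p$. By (\ref{bary}), its inverse is $z=\sum_i c_iu_iv_i(C)$.

\begin{lemma}
\label{alc}
Let $\varepsilon=\pm1$. Sending a frame with members $\phi_0,\ldots,\phi_\ell$ to the set $\{x:\varepsilon\phi_i(x)>0 \textrm{ for all } i\}$ is a bijection from the frames of level $\varepsilon$ to the alcoves.
\end{lemma}
\begin{proof}
The cube $\Pi$ is bounded by hyperplanes of $\HH$, and $\HH$ is invariant under $\Z^\ell$. Hence every alcove is $C-z$ for a unique alcove $C\subseteq\Pi$ and a unique $z\in\Z^\ell$. It is cut out by the inequalities $\beta_i+\beta_i(z)+d_i>0$, so the case $\varepsilon=1$ follows from (\ref{zu}) with $p=1$. For $\varepsilon=-1$, the set attached to $(C,j)$ is the negative of the alcove attached to $(C,-j)$, and $x\mapsto-x$ permutes the alcoves.
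\end{proof}

The next lemma is a form of the Worpitzky partition of \cite{Yo1}.

\begin{lemma}
\label{worp}
There are no positive frames of level $p\le0$. For $p\ge1$, a bijection from $\{0,\ldots,p-1\}^\ell$ to the positive frames of level $p$ is given by $z\mapsto(C,u)$, where $C=C(z/p)$ and $u$ is defined by {\rm (\ref{zu})}.
\end{lemma}
\begin{proof}
Since $\sum c_i\beta_i=0$, some $\beta_i$ is negative, which gives the first claim. Let $p\ge1$ and $z\in\Z^\ell$. We have $C(z/p)\subseteq\Pi$ if and only if $z\in\{0,\ldots,p-1\}^\ell$. An alcove $C$ equals $C(z/p)$ if and only if, for each $i$, either $\psi_i(z/p)>0$, or $\psi_i(z/p)=0$ and $\beta_i\in\Phi^+$. As $p\,\psi_i(z/p)=u_i$, this says that $u_i\ge\nu(\beta_i)$ for all $i$.
\end{proof}

\section{Regions of transitive arrangements}

We first work in a setting which will also serve for faces. Let $\K$ be a locally finite arrangement in a Euclidean space $X$, all of whose regions are simplices. We call these simplices \textit{cells}. Let $o$ be a point in a cell and $\B$ a finite subset of $\K$. Transitivity of $\B$ is defined as in Section 1, with $\K$ and $o$ in place of $\HH$ and $A$.

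Suppose that two cells $B,B'$ share a facet whose hyperplane is not in $\B$. We draw an arrow $B\to B'$ if $B'$ lies on the same side of this hyperplane as $o$. A \textit{sink} is a cell with no outgoing arrow and a \textit{source} is a cell with no incoming arrow.

\begin{proposition}
\label{sink}
Every region of $\B$ contains a sink, and the sink is unique in every region if and only if $\B$ is transitive. If $\B$ is transitive and $\dim X\ge2$, then each bounded region contains exactly one source and no unbounded region contains one.
\end{proposition}
\begin{proof}
An arrow stays within a region of $\B$ and lowers by one the number $d(B)$ of hyperplanes of $\K$ which separate the cell from $o$. Hence every cell has a directed path to a sink in its own region. Moreover, the cells in a region form a connected graph when directions are ignored, as one sees by following a generic segment between two of them.

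Assume that $\B$ is transitive. We claim the following.

\smallskip
$(*)$ \textit{If $B\to B'$ and $B\to B''$ with $B'\neq B''$, then there are directed paths of equal length from $B'$ and from $B''$ to a common cell. If $\dim X\geq 2$, the same holds with all arrows reversed.}
\smallskip

If $\dim X\le1$, no cell has two outgoing arrows. Otherwise the two facets of the simplex $B$ meet in a face of codimension two. Let $H,H'$ be their hyperplanes, and suppose that $k$ hyperplanes of $\K$ pass through $H\cap H'$. The $2k$ cells around the face lie one in each sector. The sector of $B$ and the opposite sector are both bounded by $H$ and $H'$, and $o$ lies in the opposite one. By transitivity none of the $k$ hyperplanes is in $\B$. The two ways around the face from $B$ to the opposite cell cross each of them once, towards $o$. So they are directed paths of length $k$, through $B'$ and $B''$ respectively. If the arrows point into $B$, then $o$ lies in the sector of $B$ and the same argument applies. This proves $(*)$.

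We now argue as for the polygon property of \cite{Er}. Let $T$ be a sink and let $S_n$ be the set of cells with a directed path of length $n$ to $T$. We show by induction on $n$ that if $B\in S_n$ and $B\to B''$, then $n\ge1$ and $B''\in S_{n-1}$. For $n=0$ there is no such arrow. For $n\ge1$ choose $B\to B'$ with $B'\in S_{n-1}$. We may assume $B'\neq B''$. By $(*)$ there are paths of some length $s$ from $B'$ and from $B''$ to a cell $D$. The induction hypothesis, applied along the first path, gives $D\in S_{n-1-s}$. Therefore $B''\in S_{n-1}$.

Thus $\bigcup_n S_n$ is closed under following arrows in either direction, and so it contains all cells in the region of $T$. In particular $T$ is the only sink there.

If $\dim X\ge2$ and $T$ is a source, the same reasoning with the arrows reversed shows that every cell in its region is reached from $T$ by a directed path. So $T$ is the only source there. The paths have length at most $d(T)$, hence the region has finitely many cells and is bounded. On the other hand, in a bounded region a cell with the largest value of $d$ is a source.

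Finally, assume that every region has just one sink. Let $Z$ be a flat of codimension two such that the hyperplanes $H,H'$ bounding the sector of $o$ are not in $\B$. Choose a cell $B$ in the opposite sector which has a face spanning $Z$. There are arrows from $B$ across $H$ and across $H'$, and both continue to the sink $T$ of the region of $B$. A directed path never crosses a hyperplane away from $o$. Hence $T$ is on the side of $o$ with respect to both $H$ and $H'$, that is, in the sector of $o$. So every hyperplane through $Z$ separates $T$ from $B$. As $T$ and $B$ are in the same region, none of these hyperplanes belongs to $\B$.
\end{proof}

For $\K=\HH$ and $o\in A$ the sinks are the minimal alcoves, so Theorem \ref{gate} follows. To count them, we attach to a finite arrangement $\A\subseteq\HH$ the set of \textit{missing roots}
\[ \M=\{\phi \ \textrm{an affine root}:\ \phi>0 \textrm{ on } A,\ H_\phi\notin\A\}. \]
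A frame of level $\pm1$ is \textit{admissible} if none of its members lies in $-\M$.

\begin{theorem}
\label{frames}
If $\A$ is transitive, then the map of Lemma {\rm \ref{alc}} induces bijections from the admissible frames of level $1$ to the regions of $\A$, and from the admissible frames of level $-1$ to the bounded regions. If $\A$ is not transitive, then it has fewer regions than admissible frames of level $1$.
\end{theorem}
\begin{proof}
Let $B$ be the alcove of a frame of level $1$ with members $\phi_i$. An arrow leaves $B$ across $H_{\phi_i}$ if and only if $H_{\phi_i}\notin\A$ and $\phi_i<0$ on $A$, that is, $-\phi_i\in\M$. If the level is $-1$, then $-\phi_i>0$ on $B$, and an arrow enters $B$ across $H_{\phi_i}$ if and only if $-\phi_i\in\M$. So the admissible frames of level $1$ and $-1$ correspond to the sinks and to the sources, respectively. Now apply Proposition \ref{sink}.
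\end{proof}

Call $\A$ \textit{closed} if every affine root which is a sum of two elements of $\M$ lies in $\M$. A closed arrangement is transitive. Indeed, for $Z$ of codimension two, the roots of $\Psi_Z$ which are positive on $A$ form a positive system. Its simple roots define the two hyperplanes bounding the sector of $A$, and each of its other roots is a sum of two positive roots of smaller height. If $\Phi$ is reduced and simply laced, the two conditions are equivalent, since two affine roots whose sum is an affine root are then the simple roots of some $\Psi_Z$ of type $A_2$.

\section{Characteristic polynomials and faces}

The regions of a transitive arrangement are counted by frames which avoid $-\M$. Its characteristic polynomial counts the frames contained in $\M$. For the arrangements $\A^{[-a+1,b]}(\Phi)$ with $\Phi$ reduced, this is a restatement of a result of Yoshinaga \cite{Yo1}. Related formulae for interval deformations of types $A$ and $B$ appear in \cite{CLW}.

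\begin{theorem}
\label{chi}
Let $\A$ be transitive. There is a positive even integer $N$ such that, for all large $q$ relatively prime to $N$, the value $\chi(\A,q)$ is the number of frames of level $q$ with all members in $\M$.
\end{theorem}
\begin{proof}
We use the finite field method \cite[Thm.\ 2.1]{Ath}. It provides an integer $N$, which we take divisible by $6$, such that for large $q$ prime to $N$ the number of points of $(\Z/q\Z)^\ell$ on no hyperplane of $\A$ modulo $q$ is $\chi(\A,q)$. A frame with members in $\M$ is positive. Let $(C,u)$ be a positive frame of level $q$, with members $\phi_i$, and let $z$ correspond to it under Lemma \ref{worp}. It suffices to show that $-z$ avoids $\A$ modulo $q$ if and only if all $\phi_i$ lie in $\M$.

For an affine function $\eta$ put $T\eta(x)=q\,\eta((x+z)/q)$, so that
\[ T(\beta+d)=\beta+\beta(z)+qd \qquad \textrm{and} \qquad T\psi_i=\phi_i . \]
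Since $q$ is odd, $T$ maps the affine roots bijectively onto those affine roots which vanish at $-z$ modulo $q$. Since $T$ is linear, it sends roots positive on $C$ to roots positive on $A$. Hence $-z$ avoids $\A$ modulo $q$ if and only if $T\eta\in\M$ for all affine roots $\eta$ positive on $C$. This condition implies that all $\phi_i$ are in $\M$.

Conversely, suppose that all $\phi_i$ are in $\M$. We prove $T\eta\in\M$ for $\eta=\sum n_i\psi_i$ by induction on the height $\sum n_i$, and may assume that $\eta$ is not a wall root of $C$. As $(\eta,\eta)>0$, there is an $i$ with $(\eta,\psi_i)>0$.

Suppose first that $H_\eta$ and $H_{\psi_i}$ are parallel. Then $\eta=t\psi_i+e$ with $t>0$ and $e$ a nonzero element of $\frac12\Z$. We have $e>0$, because $\eta\ge0$ on the facet of $C$ where $\psi_i=0$. So $T\eta=t\phi_i+qe$ has constant term at least $q/2$, and it lies in $\M$ when $q$ is large.

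Otherwise let $Z=H_\eta\cap H_{\psi_i}$. In the positive system of $\Psi_Z$ determined by $C$, the root $\psi_i$ is simple, and $\eta$ is not simple because $(\eta,\psi_i)>0$. Thus the second simple root $\eta'$ has smaller height than $\eta$, and $T\eta'\in\M$ by induction.

We check that $T$ maps $\Psi_Z$ onto $\Psi_{Z'}$, where $Z'=qZ-z$. Let $\gamma+j\in\Psi_{Z'}$. Then $\gamma$ has a constant value $g$ on $Z$, and $qg\in\Z$. The Cartan matrix of $\psi_i,\eta'$ has determinant $1$, $2$, $3$ or $4$, so $12\gamma$ is an integer combination of their linear parts and $12g\in\Z$. Hence $g\in\Z$ and $\gamma+j=T(\gamma-g)$, as required.

It follows that $\phi_i$ and $T\eta'$ are the simple roots of $\Psi_{Z'}$ for the positive system determined by $A$. Both are missing, so $T\eta\in\M$ by transitivity.
\end{proof}

A \textit{face} of $\A$ is a region of the restriction $\A^X$, where $X$ is a nonempty intersection of hyperplanes of $\A$ or $X=V$. We call such an $X$ a \textit{flat} of $\A$. In type $A$, Bernardi \cite{Be2} encoded the faces under a hypothesis which he calls strong transitivity. The next theorem applies to closed arrangements of any type. Call a relatively open face $\sigma$ of an alcove \textit{minimal} if
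\begin{enumerate}
\item[($i$)] the affine span of $\sigma$ is a flat of $\A$, and
\item[($ii$)] for each facet $\tau$ of $\sigma$, some affine root outside $\M$ vanishes on $\tau$ and is negative on $\sigma$.
\end{enumerate}

\begin{theorem}
\label{faces}
If $\A$ is closed, then sending $\sigma$ to the face of $\A$ which contains it is a dimension preserving bijection from the minimal faces of alcoves to the faces of $\A$.
\end{theorem}
\begin{proof}
Fix a flat $X$ of $\A$. The regions of $\HH^X$ are the faces of alcoves which span $X$, so they are simplices. Let $G$ be the finite group generated by the reflections in the hyperplanes of $\A$ containing $X$. Its fixed set is $X$. For $y\in A$, let $o\in X$ be the barycenter of the orbit $Gy$. The map $y\mapsto o$ is an affine projection onto $X$, so we may choose $y$ such that $o$ is on no hyperplane of $\HH^X$. We claim the following.

\smallskip
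$(**)$ \textit{Let $Y\in\HH^X$ and $Y\notin\A^X$. A root in $\Psi_Y\setminus\Psi_X$ lies in $\M$ if and only if it is positive at $o$.}
\smallskip

Every root in $\Psi_Y\setminus\Psi_X$ lies in $\M$ or in $-\M$. Let $\phi$ be one which lies in $\M$, and let $\psi\in\Psi_X$ with $H_\psi\in\A$. The $\psi$-string through $\phi$ is contained in $\Psi_Y\setminus\Psi_X$. If two consecutive terms were in $\M$ and in $-\M$, then $\psi$ or $-\psi$ would be a sum of two elements of $\M$, which is impossible as $\A$ is closed. So the whole string lies in $\M$, including the reflection of $\phi$ in $H_\psi$. Therefore the $G$-orbit of $\phi$ lies in $\M$, and $\phi(o)$ is an average of positive numbers. Changing signs, the roots in $-\M$ are negative at $o$. This proves $(**)$.

Next we show that $\A^X$ is transitive in $\HH^X$ with respect to $o$. Let $Z$ be a flat of codimension two in $X$. Choose a simple system of $\Psi_Z$ which is nonnegative at $o$. The roots of $\Psi_Z$ vanishing at $o$ are those of $\Psi_X$, so exactly two simple roots $\gamma,\gamma'$ lie outside $\Psi_X$. Their zero sets $Y,Y'$ in $X$ bound the sector of $o$. Assume that $Y,Y'\notin\A^X$, and grade $\Psi_Z$ by the sum of the coefficients of $\gamma$ and $\gamma'$. The roots of degree one vanish on $Y$ or on $Y'$, so they lie in $\M$ by $(**)$. Every root of degree at least two is a sum of two roots of positive degree. This is the standard fact that the nilradical of a parabolic subalgebra is generated by its part of degree one. Since $\A$ is closed, all roots of positive degree lie in $\M$. Thus no hyperplane of $\A^X$ contains $Z$.

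By Proposition \ref{sink}, each region of $\A^X$ contains exactly one sink. By $(**)$, an arrow leaves a cell $\sigma$ across its facet $\tau$ if and only if all affine roots which vanish on $\tau$ and are negative on $\sigma$ lie in $\M$. So the sinks are the minimal faces which span $X$.
\end{proof}

\section{Proof of the Main Theorem}

In this section $\A=\A^{[-a+1,b]}(\Phi)$ and $m=b-a+1$.

\begin{lemma}
\label{miss}
An affine root $\beta+j$ lies in $\M$ if and only if $j\ge a+m\nu(\beta)$. The arrangement $\A$ is closed, and hence transitive.
\end{lemma}
\begin{proof}
If $\alpha\in\Phi^+$ and $\alpha-k$ is an affine root, then its zero set is in $\A$ if and only if $1-a\le k\le b$. This is also true in type $BC_\ell$, because $1-a\le 2k\le b$ implies $1-a\le k\le b$. Hence $\alpha+j$ with $j\ge0$ is missing exactly when $j\ge a$, and $-\alpha+j$ with $j\ge1$ is missing exactly when $j\ge b+1=a+m$. Closedness follows from $a\ge0$ and $\nu(\beta+\beta')\le\nu(\beta)+\nu(\beta')$.
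\end{proof}

\noindent
\textit{Proof of Theorem \ref{main}.} By Lemma \ref{miss} and Theorem \ref{frames}, the regions (for $\varepsilon=1$) and the bounded regions (for $\varepsilon=-1$) correspond to the admissible frames of level $\varepsilon$. Since $\nu(-\beta)=1-\nu(\beta)$, Lemma \ref{miss} shows that $(C,j)$ is admissible if and only if
\[ j_i\ge m\nu(\beta_i)-b \quad \textrm{for all } i. \]
Each $j_i$ has a unique expression
\begin{equation}
j_i=mu_i-r_i \quad \textrm{with} \quad u_i\in\Z,\quad a\le r_i\le b ,
\label{div}
\end{equation}
and the inequality above is equivalent to $u_i\ge\nu(\beta_i)$. The condition $|j|=\varepsilon$ becomes $m|u|=|r|+\varepsilon$. Thus an admissible frame of level $\varepsilon$ amounts to a word $r\in\{a,\ldots,b\}^{\ell+1}$ together with a positive frame $(C,u)$ of level $p=(|r|+\varepsilon)/m$. By Lemma \ref{worp} these data correspond bijectively to the pairs $(r,z)\in\W_\varepsilon$, where $C=C(z/p)$ and $u_i=\beta_i(z)+pd_i$.

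It remains to check that $x=x_\varepsilon(r,z)$ lies in the alcove of the frame $(C,j)$. By (\ref{bary}) we have $\beta_i(v_k(C))=\delta_{ik}/c_i-d_i$. The coefficients of the vertices in (\ref{pt}) add up to $|r|+\varepsilon=mp$. Therefore
\[ \beta_i(x)=r_i+\frac{\varepsilon}{h}-mp\,d_i-m\beta_i(z)=r_i+\frac{\varepsilon}{h}-mu_i . \]
So every member $\beta_i+j_i$ of the frame takes the value $\varepsilon/h$ at $x$, and the proof is complete.
\qed

\vspace{0.1 in}
The proof also gives the inverse map. Starting from any alcove in a region, cross walls not in $\A$ towards $A$ for as long as possible. Take the frame $(C,j)$ of level $1$ of the final alcove and divide as in (\ref{div}). This gives $r$, and $z=\sum_i c_iu_iv_i(C)$.

\smallskip
As an example, consider the Linial arrangement of type $A_2$. The cube $\Pi$ contains two alcoves. They share $v_1=(1,0)$ and $v_2=(0,1)$, and have $v_0=(0,0)$ and $v_0=(1,1)$ respectively. The seven elements of $\W_1$ give the following points, one in each region of the lines $\alpha_1=1$, $\alpha_2=1$ and $\alpha_1+\alpha_2=1$.
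\[
\begin{array}{c|ccccccc}
r & 100 & 010 & 001 & 111 & 111 & 111 & 111\\
z & 00 & 00 & 00 & 00 & 10 & 01 & 11\\ \hline
3\,x_1(r,z) & (1,1) & (4,1) & (1,4) & (4,4) & (-2,4) & (4,-2) & (2,2)
\end{array}
\]

\begin{corollary}
\label{lin}
The regions of the Linial arrangement of $\Phi$ are in bijection with the pairs $(K,z)$, where $K\subseteq\{0,\ldots,\ell\}$ is such that $\sum_{i\in K}c_i$ is an odd number $2k+1$, and $z$ is a word of length $\ell$ in $k+1$ letters. For the bounded regions the same holds with $k$ letters.
\qed
\end{corollary}

In types $B_n$ and $C_n$ two of the $c_i$ equal $1$ and the other $n-1$ equal $2$, so there are $2\binom{n-1}{k}$ choices of $K$ for a given $k$. In type $D_n$ four of them equal $1$ and the other $n-3$ equal $2$, which gives $4\binom{n-3}{k}+4\binom{n-3}{k-1}=4\binom{n-2}{k}$ choices. In type $BC_n$ there are $\binom nk$. This proves the formulae (\ref{ath}) bijectively, one summand at a time.

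In type $A_{n-1}$ the corollary gives $\sum_k\binom{n}{2k+1}(k+1)^{n-1}$ regions. This is the odd half of the sum in Postnikov's formula $2^{-n}\sum_k\binom nk(k+1)^{n-1}$ \cite{PS}, doubled; the two halves are equal because the $n$th difference of a polynomial of degree $n-1$ vanishes. In types $G_2$, $F_4$ and $E_6$ the corollary gives $18$, $4568$ and $399400$ regions.

\section{Remarks}

1. The sets $\W_\varepsilon$ depend on $\Phi$ only through the numbers $c_i$. Hence Theorem \ref{main} gives explicit bijections between the regions of $\A^{[-a+1,b]}(B_n)$ and those of $\A^{[-a+1,b]}(C_n)$, and between their bounded regions. The equality of the two characteristic polynomials was obtained in \cite{Ath} by computing both.

\vspace{0.1 in}
2. If $a=b$ then there is a single word $r$, and $p=ah+1$. Theorem \ref{main} then identifies the regions of the extended Shi arrangement with the points of the finite torus $(\Z/p\Z)^\ell$, as do the bijections of \cite{Sh,CP,Th} for reduced $\Phi$. In general it decomposes the set of regions into finite tori, one for each allowed word $r$.

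\vspace{0.1 in}
3. Writing $j_i=mu_i+r_i$ in Theorem \ref{chi} and applying Lemmas \ref{miss} and \ref{worp}, we obtain for each integer $s$ prime to $m$ the identity
\[ \chi\big(\A^{[-a+1,b]}(\Phi),q\big)=\sum_{\substack{r\in\{a,\ldots,b\}^{\ell+1}\\ |r|\equiv s \ ({\rm mod} \ m)}}\left(\frac{q-|r|}{m}\right)^{\ell}. \]
Indeed, it holds for infinitely many $q\equiv s\pmod m$, and both sides are polynomials. If $m$ is prime to all $c_i$, then the argument of \cite[Lemma 2.2]{Ath} removes the congruence condition at the cost of a factor $1/m$. The conjecture of Postnikov and Stanley then follows from \cite[Lemma 9.12]{PS}, and this recovers a theorem of Tamura \cite{Ta}. For the other values of $m$ our method does not give a uniform proof of that conjecture.

\vspace{0.1 in}
4. The results of Sections 3 and 4 do not require the values of $\alpha$ to form an interval. For example, let $\Phi$ be reduced and consider the \textit{semiorder} arrangement with hyperplanes $\alpha(x)=\pm1,\ldots,\pm k$. Its missing roots are the positive roots of $\Phi$ and the roots $\beta+j$ with $j>k$, so it is closed. Its regions correspond to the frames $(C,j)$ of level $1$ such that $j_i\ge-k$ for all $i$, and $j_i\neq0$ whenever $\beta_i$ is negative.

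\vspace{0.1 in}
5. Theorem \ref{faces} applies to all arrangements $\A^{[-a+1,b]}(\Phi)$. However, for faces of lower dimension its conditions do not split into independent conditions on the walls. We do not know a description of these faces by words comparable to Theorem \ref{main}.

\end{document}
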